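# The Degree Threshold for Coloring Almost Acyclic Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-Digraph Coloring problem asks for a partition of a digraph into at most $k$ acyclic sets. Harutyunyan, Lampis and Melissinos proved that, for digraphs with a feedback vertex set of size $f=k$, the problem is FPT if the maximum degree $\Delta$ is at most $4k-3$ and NP-hard if $\Delta=4k-1$. They asked what happens at degree $4k-2$, and how the threshold falls when $f$ exceeds $k$.

We answer both questions: the threshold does not fall at all. For every $k\ge2$, parameterized by the size $f$ of a given feedback vertex set, the problem (i) has a kernel with at most $(4k-2)f$ vertices if $\Delta\le 4k-3$; (ii) is FPT, but has no polynomial kernel unless NP $\subseteq$ coNP/poly, if $\Delta=4k-2$. Thus, for every fixed $f\ge k$, NP-hardness begins exactly at degree $4k-1$.

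We also strengthen their treedepth lower bound, which rests on the ETH. We rule out time $p^{o(p)}n^{O(1)}$ assuming only FPT $\ne$ W[1], where $p$ is the number of vertex deletions needed to reach treedepth 5. Under the standard hypothesis on CNF-SAT we also rule out $p^{(1-\varepsilon)p}n^{O(1)}$, which matches their algorithm up to lower-order terms in the exponent.

## 1 Introduction

A *$k$-coloring* of a digraph assigns one of $k$ colors to each vertex so that no directed cycle is monochromatic. The notion is due to Neumann-Lara [17], and deciding whether such a coloring exists is the $k$-Digraph Coloring problem. One color suffices for a DAG, so one may hope for efficient algorithms on digraphs that have a small feedback vertex set. Let $f$ denote the size of such a set.

This hope fails in general. Millani, Steiner and Wiederrecht [14] proved NP-hardness for $f=k+4$. Harutyunyan, Lampis and Melissinos [10] lowered this to $f=k$, which is best possible, and their instances have maximum degree $4k-1$. They also showed that the case $f=k$ is tractable up to degree $4k-3$. That algorithm relies on the feedback vertex set being a bidirected clique with one vertex of each color, and says nothing about $f=k+1$. They left open the case of degree $4k-2$, and asked how the threshold moves, as $f$ grows, towards the value of roughly $2k$ that applies to general digraphs.

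**Our results:** In Section 3 we give a complete classification, valid for every $k\ge 2$.

| Maximum degree | Known from [10] | This paper, with parameter $f$ |
|---|---|---|
| $\Delta\le 4k-3$ | FPT when $f=k$ | kernel with $(4k-2)f$ vertices (Theorem 5) |
| $\Delta=4k-2$ | open, even for $f=k$ | FPT (Theorem 6); no polynomial kernel unless NP $\subseteq$ coNP/poly (Theorem 11) |
| $\Delta\ge 4k-1$ | NP-hard when $f=k$ | shown to be the exact threshold for every $f\ge k$ (Corollary 10) |

Both algorithms rest on an extension lemma. A coloring of a feedback vertex set extends to the whole digraph whenever the remaining arcs can be distributed among the remaining vertices, at most $2k-1$ to each. Below degree $4k-2$ this yields the kernel after one minimum cut computation. At degree $4k-2$ there may be a few arcs too many. We show that, unless the treewidth is small, suitably chosen vertices can absorb this surplus. The kernel lower bound shows that digraphs of this degree can still evaluate arbitrarily long formulas.

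In Section 4 we turn to the underlying graph. It was shown in [10] that the problem can be solved in time $k^{\mathrm{tw}}(\mathrm{tw}!)\,n^{O(1)}$, and that time $\mathrm{td}^{o(\mathrm{td})}n^{O(1)}$ would contradict the ETH. Refutations of the ETH were announced in October 2026 (see [15]), so that bound needs a new basis. Theorem 12 derives it from FPT $\ne$ W[1], for a more restrictive parameter. The same reduction identifies the constant in the exponent.

**Other related work:** We know of no improvement on the degree bounds of [10] since that paper. Our extension lemma reduces to the theorem of Alon and Tarsi [2] on list coloring bipartite graphs. We combine it with a potential function in the style of Kostochka and Yancey [12]. Known bounds on the number of arcs in critical digraphs, without reference to feedback vertex sets, can be found in [1]. The algorithm for degree $4k-2$ uses the well-linked sets of Robertson and Seymour [18] and standard uncrossing of cuts. It was guided by an analogy with Szeider's algorithm for formulas of bounded deficiency [19].

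The kernel lower bound combines Barrington's theorem [3] with a variant of the color-forcing rows of [10]. Section 4 follows [10] in storing assignments in topological orderings. Encoding a value by a position among separators is familiar from permutation constraint problems [5, 11]. Molter [16] bases several other ETH lower bounds on FPT $\neq$ W[1]. For contrast, undirected $k$-Coloring is subexponential in the parameter of Theorem 12 if the announced SAT algorithms are correct [13].

## 2 Definitions, Notation and Preliminaries

Digraphs $D=(V,E)$ have no loops or parallel arcs, and $n=|V|$. Two opposite arcs form a *digon*. The degree $\deg v$ counts both incoming and outgoing arcs. Neighborhoods, components, treewidth $\mathrm{tw}$ and treedepth $\mathrm{td}$ refer to the underlying graph. We write $[t]=\{1,\dots,t\}$, and $N[S]$ for the closed neighborhood of $S$.

For $S\subseteq V$, let $e(S)$ be the number of arcs with both ends in $S$, and $\partial(S)$ the number with exactly one end in $S$. Then $\sum_{v\in S}\deg v=2e(S)+\partial(S)$, and $\partial$ is submodular:
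$$\partial(S)+\partial(T)\ \ge\ \partial(S\cup T)+\partial(S\cap T).\tag{1}$$

A set $F$ is a *feedback vertex set* if $D-F$ is acyclic. As in [10], we assume that such a set is given, and we write $f=|F|$. A smallest one can be found in time $4^ff!\,n^{O(1)}$ [6]. If $f<k$ then $D$ is $k$-colorable, so we assume $f\ge k\ge2$. We use two results of [10].

**Theorem 1 ([10]).** *For every $k\ge 2$, $k$-Digraph Coloring is NP-hard for digraphs with a feedback vertex set of size $k$, a feedback arc set of size $k^2$, and maximum degree $4k-1$.*

**Theorem 2 ([10]).** *Given a tree decomposition of width $t$, $k$-colorability can be decided in time $k^t(t!)\,n^{O(1)}$.*

Our lower bounds start from CNF-SAT, with $r$ variables and clauses of unbounded size. Little-$o$ is meant effectively, that is, with a computable rate of convergence.

- CNF-SAT has no polynomial-time compression to $r^{O(1)}$ bits unless NP $\subseteq$ coNP/poly [8].
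- It has no $2^{o(r)}|\phi|^{O(1)}$ algorithm unless FPT $=$ W[1] [4] (see also [16]).
- The *CNF-SAT hypothesis* [7] says that it has no $2^{(1-\varepsilon)r}|\phi|^{O(1)}$ algorithm for any $\varepsilon>0$. The announced algorithms for bounded clause size leave this hypothesis open [15].

We end the section with the extension lemma. It uses the following theorem of Alon and Tarsi [2]: if a bipartite graph has an orientation in which every vertex $v$ has out-degree less than $|L(v)|$, then it has a proper coloring from the lists $L(v)$.

**Lemma 3.** *Let $R$ be a feedback vertex set. Suppose that every arc not inside $R$ is charged to one of its ends outside $R$. Suppose also that each $v\notin R$ is charged at most $k-1$ of its outgoing arcs, or at most $k-1$ of its incoming arcs. Then every $k$-coloring of $D[R]$ extends to $D$.*

*Proof.* Let $P$ be the set of vertices outside $R$ that are charged at most $k-1$ outgoing arcs, and let $M=V\setminus(R\cup P)$. It suffices to color $P\cup M$ so that no arc from $P$ to $R\cup M$, and no arc from $R$ to $M$, is monochromatic. Indeed, monochromatic arcs then never move backwards in the sequence $M,R,P$. A monochromatic cycle would therefore lie within one of these sets. But $M$ and $P$ are acyclic and $R$ is properly colored.

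For $v\in P$, let $L(v)$ be the set of colors not used on its out-neighbors in $R$. For $v\in M$, use its in-neighbors in $R$ instead. The arcs responsible for the missing colors are all charged to $v$.

Now take the bipartite graph formed by the arcs from $P$ to $M$, and reorient each edge away from the end it is charged to. For every $v$, its out-degree plus its number of missing colors is at most $k-1$. The Alon–Tarsi theorem gives the required coloring. ∎

The incoming and the outgoing arcs of a vertex $y$ form two sets. Call the arcs in the smaller set *paid* and those in the other *free*, breaking ties arbitrarily. Let $\alpha_S(y)$ be the number of free arcs of $y$ whose other end is in $S$.

**Lemma 4.** *Let $R$ be a feedback vertex set and $Y\subseteq V\setminus R$ an independent set. Suppose that every $S\supseteq R$ satisfies*
$$e(S)-e(R)-\sum_{y\in S\cap Y}\alpha_S(y)\ \le\ (2k-1)|S\setminus R|-k|S\cap Y|.\tag{2}$$
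*Then every $k$-coloring of $D[R]$ extends to $D$.*

*Proof.* Charge to each $y\in Y$ all its free arcs. For the remaining arcs not inside $R$, give capacity $k-1$ to the vertices of $Y$ and capacity $2k-1$ to the other vertices outside $R$.

Take any set of remaining arcs, and let $S$ consist of $R$ and their ends. The number of these arcs is at most the left side of (2). The total capacity of their ends outside $R$ is the right side. By Hall's theorem, all remaining arcs can be charged within the capacities.

A vertex of $Y$ is now charged at most $k-1$ paid arcs. Any other vertex is charged at most $2k-1$ arcs, hence at most $k-1$ in one of the two directions. Lemma 3 applies. ∎

## 3 Bounded Feedback Vertex Set and Bounded Degree

We first give the algorithms for degrees $4k-3$ and $4k-2$. We then show that the kernel available in the first case is unlikely to exist in the second.

### 3.1 Algorithmic Results

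**Theorem 5.** *Let $D$ have maximum degree $\Delta\le4k-3$ and a feedback vertex set $F$ of size $f$. In polynomial time we can find a set $R\supseteq F$ with*
$$|R|\ \le\ \frac{4k-2}{4k-2-\Delta}\,f$$
*such that every $k$-coloring of $D[R]$ extends to $D$. In particular, $D$ is $k$-colorable if and only if $D[R]$ is.*

*Proof.* Define
$$q(S)=(4k-2)|S|-2e(S)=\partial(S)+\sum_{v\in S}(4k-2-\deg v),$$
and let $R$ minimize $q$ among the supersets of $F$. This is a minimum cut problem: add a sink joined to each $v$ by $4k-2-\deg v$ edges, and separate it from $F$.

For $S\supseteq R$, the inequality $q(S)\ge q(R)$ is exactly (2) with $Y=\emptyset$. Hence colorings of $D[R]$ extend. Finally,
$$(4k-2-\Delta)|R|\le q(R)\le q(F)\le(4k-2)f.\qquad∎$$

*Remark.* The extension step does not use the degree bound. Suppose that $D$ is not $k$-colorable but all its proper induced subdigraphs are. Then $V$ is the only minimizer of $q$ among the supersets of $F$. If $F\neq V$, it follows that $D$ has more than $(2k-1)(n-f)+e(F)$ arcs.

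At degree $4k-2$ the set $R$ above may be all of $V$. We aim instead for a subdigraph of small treewidth.

**Theorem 6.** *On digraphs of maximum degree at most $4k-2$, $k$-Digraph Coloring can be solved in time $2^{k^{O(k)}f\log f}\,n^{O(1)}$.*

For the rest of this subsection, set
$$\Delta=4k-2,\qquad w=8\Delta^{3k+3}f.$$
Note that every vertex has at most $2k-1$ paid arcs.

We begin with a reduction rule. Suppose that a nonempty set $B\subseteq V\setminus F$ has fewer than $k$ entering arcs, or fewer than $k$ leaving arcs. Then we may delete $B$. Indeed, $D[B]$ is acyclic, so any coloring of $D-B$ extends by giving all of $B$ a color absent from the other ends of those arcs. Such a set can be found by computing minimum directed cuts between $F$ and each other vertex, in both directions. We call $D$ *reduced* if no such set exists.

A set $W$ is *well-linked* if $\partial(S)\ge\min\{|S\cap W|,|W\setminus S|\}$ for every $S\subseteq V$. The next lemma is a standard variant of the algorithm of [18].

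**Lemma 7.** *In time $2^wn^{O(1)}$ we can find either a well-linked set of size $w$ or a tree decomposition of width less than $2w$.*

*Proof.* Given $W\subseteq Z\subseteq V$ with $|W|\le w$, we recursively decompose $D[Z]$ with $W$ in the root bag. We start with $Z=V$ and $W=\emptyset$. If $|Z|\le w$, one bag suffices.

Otherwise, enlarge $W$ within $Z$ to size $w$. Using $2^w$ minimum cut computations, test whether $W$ is well-linked in $D[Z]$. If it is, it is also well-linked in $D$, and we stop.

If it is not, we obtain a partition $(Z_1,Z_2)$ of $Z$ crossed by fewer than $\min_i|W\cap Z_i|$ arcs. Let $W_i$ consist of $W\cap Z_i$ and the ends in $Z_i$ of the crossing arcs. Then $|W_i|<w$. Recurse on both pairs $(Z_i,W_i)$, and join the results under the root bag $W_1\cup W_2$. Both parts are nonempty, so there are $O(n)$ calls. ∎

Suppose now that $D$ is reduced and $W$ is a well-linked set of size $w$. Call a set $S$ *small* if $|S\cap W|\le w/2$, and *thin* if it is small and $\partial(S)\le w/4$. We use three facts.

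- For every set, either it or its complement is small.
- A small set satisfies $|S\cap W|\le\partial(S)$. Hence the union of two thin sets is small.
- If $A$ is thin, then $N[A]$ is small and $\partial(N[A])\le\Delta\,\partial(A)$. This holds because $A$ has at most $\partial(A)$ outside neighbors.

A *hull* of a small set $A$ is a small superset $H$ of $A$ with $\partial(H)$ minimum and, subject to this, $|H|$ maximum. Thus $\partial(H)\le\partial(A)$, and
$$\partial(S)\ge\partial(H)+1\quad\text{for every small }S\supsetneq H.\tag{3}$$

We first show that some vertex is expensive to add to a given hull.

**Lemma 8.** *Let $A\supseteq F$ be a hull with $\partial(A)\le\Delta^3f$. There is a vertex $y\notin N[A]$ such that every small $S\supseteq A\cup\{y\}$ satisfies*
$$\partial(S)-\partial(A)\ \ge\ k+\max\{k,\beta\},$$
*where $\beta$ is the number of paid arcs of $y$ whose other end is outside $S$.*

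*Proof.* Let $A_0=A$, and for $0\le i<3k$ let $A_{i+1}$ be a hull of $N[A_i]$. By induction $\partial(A_i)\le\Delta^{i+3}f\le w/8$, so all these sets are well defined and thin. Choose any $y\notin A_{3k}$. Such a vertex exists because $A_{3k}$ is small.

Let $S\supseteq A\cup\{y\}$ be small, and let $C$ be the component of $D[S]$ that contains $y$.

*Case 1: $C\cap A=\emptyset$.* By (3),
$$\partial(S)=\partial(S\setminus C)+\partial(C)\ge\partial(A)+\partial(C).$$
Since $D$ is reduced, at least $k$ arcs enter $C$ and at least $k$ leave it. The $\beta$ paid arcs either all enter $C$ or all leave it. Hence $\partial(C)\ge k+\max\{k,\beta\}$.

*Case 2: $C\cap A\ne\emptyset$.* As $\beta\le2k-1$, it is enough to prove $\partial(S)-\partial(A)\ge3k$. If $S$ is not thin, this difference is at least $w/8\ge3k$. So assume that $S$ is thin. Then each set $S_i=S\cup A_i$ is small.

Fix a path from $A$ to $y$ in the underlying graph of $D[S]$. For $i<3k$, its first vertex outside $A_i$ lies in $N[A_i]\subseteq A_{i+1}$. Therefore $S_i\cap A_{i+1}$ is a small proper superset of $A_i$. Applying (1) to $S_i$ and $A_{i+1}$, and then (3), gives
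$$\partial(S_i)-\partial(A_i)\ \ge\ \partial(S_{i+1})-\partial(A_{i+1})+1.$$
Summing over $i$ and using $\partial(S_{3k})\ge\partial(A_{3k})$ completes the proof. ∎

The next lemma is the main step. It uses Lemma 8 repeatedly to build a set $Y$ for Lemma 4.

**Lemma 9.** *If $R$ is a hull of $F$, then every $k$-coloring of $D[R]$ extends to $D$.*

*Proof.* Let $c=\partial(R)$, so that $c\le\partial(F)\le\Delta f$. For an independent set $Y\subseteq V\setminus R$ and a set $S\supseteq R$, define
$$\gamma_y(S)=2k-2-\deg y+2\alpha_S(y),\qquad g_Y(S)=\partial(S)-c+\sum_{y\in S\cap Y}\gamma_y(S).$$
Note that $\gamma_y(S)\ge-2k$.

We have $2(e(S)-e(R))=\sum_{v\in S\setminus R}\deg v+c-\partial(S)$. Bounding the degrees outside $Y$ by $4k-2$, we see that twice the left side of (2) is at most
$$(4k-2)|S\setminus R|-2k|S\cap Y|-g_Y(S).$$
So it suffices to find $Y$ such that $g_Y(S)\ge0$ for all $S\supseteq R$.

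We add one vertex to $Y$ at a time, maintaining two properties:

- **(a)** $g_Y(S)\ge0$ for every small $S\supseteq R$;
- **(b)** $g_Y(V\setminus Z)\ge|Y|-c$ for every small $Z\subseteq V\setminus R$.

Both hold for $Y=\emptyset$, the first by (3). Once $|Y|=c$ we are done, because every set is small or has a small complement.

Suppose $|Y|<c$. The set $R\cup N[Y]$ contains at most $(\Delta+2)c$ vertices of $W$, so it is small. Moreover,
$$\partial(R\cup N[Y])\le c+\Delta(\Delta-1)c\le\Delta^3f.$$
Let $A$ be a hull of this set, take $y$ from Lemma 8, and put $Y'=Y\cup\{y\}$. Then $Y'$ is independent and disjoint from $R$.

If $\partial(S)>w/4$, then $g_{Y'}(S)\ge w/4-(2k+1)c\ge0$. Since $\partial(V\setminus Z)=\partial(Z)$, we only need to verify (a) and (b) for thin $S$ and $Z$.

Write $\mu(T)=\partial(A\cup T)-\partial(A)$. If $T$ is thin, then $A\cup T$ is small, so $\mu(T)\ge0$. By (1), we also have $\partial(T)\ge\partial(T\cap A)+\mu(T)$. Since $N[Y]\subseteq A$, the terms contributed by $Y$ do not change when $S$ is replaced by $S\cap A$, or $Z$ by $Z\cap A$. Properties (a) and (b) for $Y$ therefore give
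$$g_Y(S)\ \ge\ g_Y(S\cap A)+\mu(S)\ \ge\ \mu(S),\tag{4}$$
$$g_Y(V\setminus Z)\ \ge\ g_Y(V\setminus(Z\cap A))+\mu(Z)\ \ge\ |Y|-c+\mu(Z).\tag{5}$$

**Property (a).** If $y\notin S$, then $g_{Y'}(S)=g_Y(S)\ge0$. If $y\in S$, then Lemma 8 gives $\mu(S)\ge2k\ge-\gamma_y(S)$, and we conclude by (4).

**Property (b).** If $y\in Z$, then Lemma 8 gives $\mu(Z)\ge2k\ge1$, and we conclude by (5).

Suppose $y\notin Z$. Let $\alpha$ and $\beta$ count the free and the paid arcs of $y$ whose other end is outside $Z$. As $y\notin N[A]$,
$$\mu(Z\cup\{y\})-\mu(Z)=2\alpha+2\beta-\deg y.$$
The set $A\cup Z\cup\{y\}$ contains at most $w/8+w/4+1$ vertices of $W$, so it is small. Lemma 8 gives $\mu(Z\cup\{y\})\ge k+\beta$. Consequently,
$$\mu(Z)+\gamma_y(V\setminus Z)=\mu(Z\cup\{y\})-2\beta+2k-2\ \ge\ 3k-2-\beta\ \ge\ k-1\ \ge\ 1.$$
Together with (5), this proves (b) for $Y'$. ∎

*Proof of Theorem 6.* Apply the reduction rule exhaustively, and then apply Lemma 7. If it returns a tree decomposition, finish with Theorem 2.

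Otherwise, compute a hull $R$ of $F$. To do so, try every possible intersection of $R$ with $W$, and for each one compute a minimum cut with the largest side containing $F$. By Lemma 9 we may replace $D$ by $D[R]$ and start again.

The set $F$ and the degree bound are preserved. Since $R$ is small, $R\ne V$, so there are at most $n$ rounds. The total time is $2^{O(w\log w)}n^{O(1)}$, where $w=k^{O(k)}f$. ∎

Combining Theorems 1 and 6 settles the threshold.

**Corollary 10.** *Fix $k\ge2$, $f\ge k$ and $\Delta$. On digraphs with a feedback vertex set of size at most $f$ and maximum degree at most $\Delta$, $k$-Digraph Coloring is in P if $\Delta\le4k-2$, and is NP-complete otherwise.*

### 3.2 Hardness

We now show that degree $4k-2$ leaves room for arbitrarily long computations, controlled by a small feedback vertex set.

**Theorem 11.** *Fix $k\ge2$. On digraphs of maximum degree $4k-2$ with a given feedback vertex set of size $f$, $k$-Digraph Coloring has no kernel of size polynomial in $f$ unless NP $\subseteq$ coNP/poly. It has no $2^{o(f)}n^{O(1)}$ algorithm unless FPT $=$ W[1].*

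*Proof.* Let $\phi$ be a CNF formula on variables $x_1,\dots,x_r$. In polynomial time we build a digraph with $f=O(k^2r)$ that is $k$-colorable if and only if $\phi$ is satisfiable. Both claims then follow from Section 2.

Barrington's theorem [3] converts a formula of depth $d$ into a program of length at most $4^d$. Each instruction applies one of two permutations of $[5]$, selected by one variable. The product is a fixed 5-cycle on satisfying assignments and the identity on all others.

The formula $\phi$ has depth $O(\log|\phi|)$, so its program can be built in polynomial time. Factoring into transpositions, we may assume that every instruction has the form "swap $a$ and $b$" or "swap $a$ and $b$ if $x_j=1$". The product fixes $5$ if and only if $\phi(x)=0$.

**The feedback vertex set.** Take a sequence $h_1,h_2,\dots$ of vertices, the *spine*, with a digon between $h_i$ and $h_{i'}$ whenever $0<|i-i'|<k$. In any $k$-coloring we may name the colors so that $h_i$ has color $i$ modulo $k$.

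A *constant of color $i$* is a new vertex joined by digons to $k-1$ consecutive spine vertices that miss color $i$. It is forced to have color $i$. Different constants use disjoint parts of the spine, so $O(k)$ spine vertices per constant suffice.

For each $i\in[k]$, create a directed path of constants of color $i$:
$$t_i^r\to\dots\to t_i^1\to t_i^0\to s_i^1\to\dots\to s_i^5.$$
Add one more constant $t^*$ of color 1, with the arc $t^*\to s_1^5$. We write $t^j=(t^j_1,\dots,t^j_k)$ and $s^a=(s^a_1,\dots,s^a_k)$.

For each $j\in[r]$, add a bidirected clique $z^j=(z^j_1,\dots,z^j_k)$ and all $k^2$ arcs from $z^j$ to $t^j$. Let $F$ be the set of all vertices created so far. Then $|F|=O(k^2r)$.

**The program.** During the construction we maintain *registers*, each holding an ordered $k$-tuple of vertices. They are $P_1,\dots,P_5$, $Q$ and $C_1,\dots,C_r$. Initially $P_a=s^a$, $Q=t^0$ and $C_j=z^j$.

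The operation $\mathrm{Refresh}(a,j)$ creates two new $k$-tuples $u$ and $v$, and does the following:

1. Add all arcs from $P_a$ to $u$, and all arcs from $v$ to $Q$.
2. For all $i\ne i'$, add an arc from $u_i$ to the $i'$-th vertex of $C_j$, and an arc from $u_i$ to $v_{i'}$.
3. Set $P_a:=u$, $Q:=v$ and $C_j:=v$.

We process the instructions in order. For "swap $a$ and $b$", exchange the contents of $P_a$ and $P_b$. For "swap $a$ and $b$ if $x_j=1$", perform $\mathrm{Refresh}(a,j)$ and $\mathrm{Refresh}(b,j)$, and then exchange the first entries of $P_a$ and $P_b$. At the end, add an arc from every vertex of $P_5$ to $t^*$.

**Parameters.** List the tuples $u$ from first to last, followed by the tuples $v$ from last to first. This is a topological ordering of $D-F$, so $F$ is a feedback vertex set. The degrees are as follows.

- A spine vertex has degree at most $4(k-1)+2=4k-2$.
- A constant has degree at most $(2k-2)+(k+2)\le4k-2$.
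- A vertex $z^j_i$ has degree at most $(2k-2)+k+(k-1)=4k-3$.
- A vertex $u_i$ receives $k+2(k-1)$ arcs when it is created, and at most $k$ later.
- A vertex $v_i$ receives $k+(k-1)$ arcs when it is created. Later it receives at most $k$ as a member of $Q$ and at most $k-1$ as a member of $C_j$.

Hence the maximum degree is at most $4k-2$.

**From a coloring to an assignment.** Fix a $k$-coloring. Call a vertex of color $i$ *positive* if a monochromatic directed path leads from $s_i^1$ to it. Call it *negative* if such a path leads from it to $t_i^0$. An arc from a positive vertex to a negative one cannot be monochromatic, as it would close a monochromatic cycle.

We claim that three properties hold throughout the construction:

- every register contains all $k$ colors;
- the vertices in each $P_a$ are positive, and those in $Q$ and each $C_j$ are negative;
- $C_j$ has the same color as $z^j$ in every position.

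They hold initially. In $\mathrm{Refresh}(a,j)$, the vertex $u_i$ has an in-neighbor of its own color in $P_a$, so it is positive. Its arcs to $C_j$ then exclude every color except that of $z^j_i$. Similarly, $v_i$ is negative, and its arcs from $u$ force it to have the color of $z_i^j$. After the two refreshes of a conditional swap, $P_a$ and $P_b$ have the same color in every position. Exchanging their first entries therefore preserves the claim.

Set $x_j=1$ if and only if $z_1^j$ has color 1. A conditional swap exchanges the color-1 vertices of $P_a$ and $P_b$ exactly when $x_j=1$.

Each vertex $u_i$ has exactly one in-neighbor of its own color. Following these in-neighbors backwards from the color-1 vertex of a register $P_a$ leads to one of $s_1^1,\dots,s_1^5$. Call that vertex the *origin* of the register. A refresh preserves origins, and each instruction permutes them as the program does. So the final origin of $P_5$ is $s_1^5$ if and only if $\phi(x)=0$. In that case $t^*$ lies on a monochromatic cycle, which is impossible. Hence $x$ satisfies $\phi$.

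**From an assignment to a coloring.** Let $x$ satisfy $\phi$. Give the spine and the constants their intended colors. Color $z^j$ with $(1,2,3,\dots,k)$ if $x_j=1$, and with $(2,1,3,\dots,k)$ otherwise. Color both tuples created by $\mathrm{Refresh}(a,j)$ in the same way as $z^j$.

The digons at the spine and inside the cliques $z^j$ are bichromatic, as are all arcs from step 2. Every other arc not incident on $t^*$ goes forward in the following order: the tuples $v$ from last to first; the tuples $z^j$; then $t^r,\dots,t^0,s^1,\dots,s^5$; and finally the tuples $u$ from first to last.

A monochromatic cycle must therefore pass through $t^*$. It would contain a color-1 path from $s_1^5$ to the final $P_5$, so the final origin of $P_5$ would be $s_1^5$. Origins follow the program exactly as before, so this contradicts $\phi(x)=1$. ∎

*Remark.* The same three regimes arise when the parameter is the size of a given feedback arc set. The tails of such a set form a feedback vertex set. Conversely, the at most $\Delta f$ arcs with head in $F$ form a feedback arc set. Theorem 1 already covers this parameter.

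## 4 Treewidth

For fixed $k$, the algorithm of Theorem 2 runs in time $\mathrm{tw}^{(1+o(1))\mathrm{tw}}n^{O(1)}$. We show that this is conditionally optimal, even for digraphs that are close to constant treedepth.

**Theorem 12.** *Fix $k\ge2$. Consider $k$-Digraph Coloring where the input includes a set $X$ of $p$ vertices with $\mathrm{td}(D-X)\le5$. An algorithm with running time $p^{o(p)}n^{O(1)}$ would imply FPT $=$ W[1]. An algorithm with running time $p^{(1-\varepsilon)p}n^{O(1)}$, for any $\varepsilon>0$, would contradict the CNF-SAT hypothesis. Both statements also hold with $\mathrm{td}$ or $\mathrm{tw}$ in place of $p$.*

*Proof.* We give a polynomial-time reduction from CNF-SAT with $r$ variables that achieves $p=(1+o(1))\,r/\log_2r$. Then $p\log_2p\le(1+o(1))r$ and $\mathrm{tw}\le\mathrm{td}\le p+5$, so all claims follow. It suffices to treat $k=2$. For larger $k$, add to $X$ another $k-2$ vertices, each joined by digons to all other vertices.

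Assume that $r$ is large, and put
$$b=\lfloor\log_2r-2\log_2\log_2r\rfloor,\qquad L=2^b,\qquad g=\lceil r/b\rceil.$$
Split the variables into $g$ groups of size $b$, adding dummy variables if needed. Identify the assignments to each group with $[L]$. Since $L^2\ge g$, we can fix a surjection $\iota:[L]^2\to[g]$.

Create *separators* $s_0,\dots,s_L$, a vertex $x_i$ for each group $i$, and two *selectors* $z_C,z_C'$ for each clause $C$. Join all of them by digons to one further vertex $u$. Add the directed path $s_0\to\dots\to s_L$. For every group vertex or selector $y$, add the arcs $s_0\to y\to s_L$.

In a 2-coloring we may assume that $u$ has color 2, so all the other vertices above have color 1. A topological ordering of color class 1 then gives each such $y$ a *value* $a\in[L]$, determined by $y$ lying between $s_{a-1}$ and $s_a$.

To *forbid* three vertices $y_1,y_2,y_3$ from simultaneously having values $a_1,a_2,a_3$, add a directed cycle $u\to w_1\to\dots\to w_6\to u$ on six new vertices. For $j\in[3]$, also add the arcs
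$$y_j\to w_{2j-1}\to s_{a_j-1},\qquad s_{a_j}\to w_{2j}\to y_j.$$
Some vertex of this cycle must have color 1. If $w_{2j-1}$ does, the value of $y_j$ is less than $a_j$. If $w_{2j}$ does, it is greater than $a_j$.

For every clause $C$ and all $a_1,a_2,a_3\in[L]$, let $i=\iota(a_1,a_2)$. If assignment $a_3$ to group $i$ makes no literal of $C$ true, forbid the values $a_1,a_2,a_3$ for $z_C,z'_C,x_i$. This uses at most $L^3$ gadgets per clause.

Given a 2-coloring, the values of the vertices $x_i$ define an assignment. Each clause is satisfied by the group that its selectors point to.

Conversely, take a satisfying assignment, and let the selectors of each clause point to a group that satisfies it. Order the separators, group vertices and selectors according to these values. In each gadget some $y_j$ has a value different from $a_j$. Give color 1 to $w_{2j-1}$ if that value is smaller, and to $w_{2j}$ if it is larger. Give color 2 to the rest of the gadget.

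Each chosen vertex can be inserted into the ordering between its two neighbors of color 1, so color class 1 is acyclic. Color class 2 is acyclic because every gadget cycle is broken.

Finally, let $X$ consist of $u$, the separators and the group vertices. Then $|X|=g+L+2=(1+o(1))\,r/\log_2r$. Deleting at most two selectors from a component of $D-X$ leaves disjoint paths on six vertices, which have treedepth 3. Hence $\mathrm{td}(D-X)\le5$. ∎

## 5 Conclusions

For digraphs with a small feedback vertex set, the complexity of $k$-Digraph Coloring changes at two consecutive degrees. Linear kernels exist up to degree $4k-3$, fixed-parameter tractability lasts for exactly one more degree, and NP-hardness begins at $4k-1$ for every fixed $f\ge k$.

Two questions remain. At degree $4k-2$ and for fixed $k$, our algorithm has exponent $O(f\log f)$, while Theorem 11 only excludes exponent $o(f)$. Also, we do not settle the question from [10] of whether 2-Digraph Coloring can be solved in time $\mathrm{vc}^{o(\mathrm{vc})}n^{O(1)}$, where $\mathrm{vc}$ is the vertex cover number. Theorem 12 reaches the deletion distance to treedepth 5, whereas vertex cover is the deletion distance to treedepth 1.
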